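\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scl}{\operatorname{scl}}

\title[Commutator lengths of separating Dehn twists]{Spin four-manifolds and commutator lengths of separating Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Applying Furuta's $10/8$-theorem to a spin manifold obtained by surgery, we bound the number of singular fibers in Lefschetz fibrations whose vanishing cycles are separating and occur in parallel families of even size. It follows that every separating Dehn twist in genus $h$ has stable commutator length greater than $1/(13(h-1))$. The bound of Endo and Kotschick is $1/(18h-6)$.
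\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed oriented surface of genus $h\geq 2$. Endo and Kotschick~\cite{EK} showed that more than $k/(18h-6)$ commutators are needed to write the $k$-th power of a separating Dehn twist of $F$. In this paper we replace the denominator $18h-6$ by $\frac{194}{15}(h-1)$, which is less than $13(h-1)$.

The result of~\cite{EK} comes from the inequality
\begin{equation}\label{eq:EK}
s\leq (18h-6)(g-1)+5n
\end{equation}
for Lefschetz fibrations with base genus $g\geq1$ having $s$ separating and $n$ nonseparating singular fibers. Its proof compares a homological upper bound for the signature with a lower bound for $K^2$, the latter obtained from Taubes's work as in~\cite{Ko,Li}.

Our main point is that the homological bound can be lowered by a fifth for the fibrations which govern commutator lengths. When the vanishing cycles are separating and come in parallel families of even size, the singular fibers can be replaced by small spin pieces. This raises the signature by $s$, and Furuta's theorem~\cite{Fu} applies to the result. We combine this with a lower bound for $K^2$ which we prove using flat metrics on the fibers.

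The bound of~\cite{EK} was extended to nonseparating twists, with the same constant, by Korkmaz~\cite{Kor} and by Braungardt and Kotschick~\cite{BK}. To our knowledge it is still the best published bound that applies to all separating curves in genus $h\geq3$. Stronger results are known for hyperelliptic mapping class groups, and so for $h=2$, see~\cite{Mo,CMS}. For the curve splitting $F$ into two halves of equal genus, Bestvina, Bromberg and Fujiwara~\cite{BBF} obtain a bound independent of $h$. On the other hand, the upper bounds of Monden and Yoshihara~\cite{MY} show that an estimate valid for all separating curves can only be of order $1/h$.

\section{The main theorems}

We use the conventions of~\cite{GS} for Lefschetz fibrations $f\colon X\rightarrow B$. The total space is closed, connected and oriented, and no fiber contains two critical points. A \emph{cluster of size $k$} is a disk in $B$ containing exactly $k>0$ critical values whose vanishing cycles, for some system of disjoint paths to a point on the boundary of the disk, are all the same curve.

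\begin{thm}\label{t:main}
Let $f\colon X\rightarrow B$ be a relatively minimal Lefschetz fibration with fiber genus $h\geq 2$ and base genus $g\geq1$. Suppose that it has $s$ singular fibers, all separating, and that the critical values are distributed over $r$ disjoint clusters of even size. Then
\begin{equation}\label{eq:main}
s\leq \frac{194}{15}(h-1)(g-1)+\frac{24}{5}\,r \ .
\end{equation}
\end{thm}
\begin{proof}
We may assume $r>0$. Pulling back to a finite covering of $B$ multiplies $s$, $r$, $g-1$ and the signature $\sigma(X)$ by the degree, so we are free to pass to such coverings.

Let $D$ be a cluster of size $k$ with vanishing cycle $a$. The manifold $f^{-1}(D)$ is obtained from $F\times D^2$ by attaching $2$-handles to copies of $a$ in $k$ different fibers, with framing $-1$ relative to the fiber. Its boundary is the result of $-1/k$ surgery on $a\subset F\times S^1$. As $a$ bounds in $F$, its intersection form is $\langle0\rangle\oplus k\langle-1\rangle$.

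Define $W$ by attaching only two $2$-handles to $F\times D^2$, one along $a$ with framing $0$, and one along a meridian of $a$ with framing $k$. A slam-dunk identifies $\partial W$ with $f^{-1}(\partial D)$, by a diffeomorphism which is the identity away from $a$. The intersection form of $W$ is
$$
\langle0\rangle\oplus\begin{pmatrix}0&1\\1&k\end{pmatrix} \ ,
$$
which is even and has signature zero. Since $H_1(W)=H_1(F)$ is torsion-free, $W$ is spin, and every spin structure of $F$ extends to it.

Let $Y$ be obtained from $X$ by making this replacement over each of the clusters $D_1,\ldots,D_r$, and call the new pieces $W_1,\ldots,W_r$. Additivity of the signature and of the Euler characteristic gives
\begin{equation}\label{eq:Y}
\sigma(Y)=\sigma(X)+s \ , \qquad \chi(Y)=4(h-1)(g-1)+2r \ .
\end{equation}
The fundamental groups of $W$ and of $f^{-1}(D)$ are the same quotient of $\pi_1(\partial W)$. Hence $\pi_1(Y)=\pi_1(X)$, and this is an extension of $\pi_1(B)$ by a quotient of $\pi_1(F)$.

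We claim that $Y$ is spin after a covering of $B$. Let $X_0\rightarrow B_0$ be the surface bundle over the complement of the clusters, and fix a spin structure on $F$. Separating twists act trivially on homology, and therefore on spin structures. So the action of the monodromy on spin structures factors through $\pi_1(B)$, and after a covering it is trivial. Our spin structure then extends to $X_0$, because $B_0$ retracts to a graph. It also extends to each $W_i$. On $\partial W_i$ the two extensions differ by the pullback of a class
$$
c_i\in H^1(\partial D_i;\Z/2)=\Z/2 \ .
$$
If $\sum c_i=0$, we can make all the $c_i$ vanish by changing the extension to $X_0$ by an element of $H^1(B_0;\Z/2)$. A double covering of $B$ doubles this sum, and the claim follows.

The same argument applies to a surjection $H_1(F)\rightarrow\Z/d$ in place of the spin structure. It shows that the surjection extends over the pullback of $Y$ to some covering of $B$, whose degree $e$ we take to be at least $d$. We obtain a spin manifold $Y_d$ covering $Y$ with degree $de$. Its fundamental group is an extension of a surface group of genus $e(g-1)+1$ by a quotient of one of genus $d(h-1)+1$. Thus
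$$
b_1(Y_d)\leq 2e(g-1)+2d(h-1)+4 \ .
$$
By the theorem of Furuta~\cite{Fu}, and that of Donaldson~\cite{Do} in the definite case, every closed smooth spin $4$-manifold satisfies $\frac54|\sigma|\leq b_2$. For $Y_d$ this gives
$$
\frac54\, de\,\sigma(Y)\leq de\,\chi(Y)-2+2b_1(Y_d) \ .
$$
We divide by $de$ and let $d$ tend to infinity. The result is $\frac54\sigma(Y)\leq\chi(Y)$, or, by~\eqref{eq:Y},
\begin{equation}\label{eq:spin}
\sigma(X)+s\leq\frac{16}{5}(h-1)(g-1)+\frac85\,r \ .
\end{equation}

Theorem~\ref{t:K}, proved in the next section, states that
\begin{equation}\label{eq:Ks}
3\sigma(X)+2s\geq-\frac{10}{3}(h-1)(g-1) \ .
\end{equation}
Subtracting~\eqref{eq:Ks} from three times~\eqref{eq:spin} yields~\eqref{eq:main}.
\end{proof}

A power of a Dehn twist gives rise to a single cluster, so that the last term of~\eqref{eq:main} is only a constant in the following application.

\begin{thm}\label{t:comm}
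Let $t_a$ be the Dehn twist along a nontrivial separating curve $a$ on a closed surface of genus $h\geq2$. If $k>0$ and $t_a^k$ is a product of $N$ commutators, then
\begin{equation}\label{eq:all}
N\geq\frac12+\frac{15k}{194(h-1)} \ .
\end{equation}
If $k$ is even, then also
\begin{equation}\label{eq:even}
N\geq1+\frac{15k-72}{194(h-1)} \ .
\end{equation}
\end{thm}
\begin{proof}
The given relation is the monodromy of a relatively minimal Lefschetz fibration over a surface of genus $N\geq1$ whose critical values form one cluster of size $k$. For even $k$, Theorem~\ref{t:main} with $s=k$ and $r=1$ is~\eqref{eq:even}.

Now let $k$ be arbitrary. For odd $p$, the surface of genus $N$ with one boundary component has a $p$-fold covering with connected boundary, see~\cite{Cu}. Its genus is $pN-(p-1)/2$, so $t_a^{pk}$ is a product of that many commutators. Hence $t_a^{(p+1)k}$ is a product of $(p+1)N-(p-1)/2$ commutators. Apply~\eqref{eq:even} to this even power, divide by $p+1$, and let $p$ tend to infinity to obtain~\eqref{eq:all}.
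\end{proof}

\begin{rem}
The signature estimate of~\cite{EK} is $\sigma(X)+s\leq4h(g-1)+n$. Combined with Theorem~\ref{t:K}, it lowers the coefficient $18h-6$ in~\eqref{eq:EK} only to $(46h-10)/3$, although it does so for all Lefschetz fibrations. The rest of the gain in Theorems~\ref{t:main} and~\ref{t:comm} is due to~\eqref{eq:spin}. Furuta's theorem has been applied to finite coverings before, for example by Bohr~\cite{Bo}.
\end{rem}

\begin{rem}
We do not expect $194/15$ to be optimal. The $11/8$-conjecture would replace it by $398/33$, with the same proof. We do not know whether~\eqref{eq:main} holds for clusters of odd size, and our argument does not improve the coefficient of $n$ in~\eqref{eq:EK}.
\end{rem}

\section{Flat surfaces and the canonical class}

In this section we prove the inequality used in~\eqref{eq:Ks}.

\begin{thm}\label{t:K}
If $X\rightarrow B$ is a relatively minimal Lefschetz fibration with fiber genus $h\geq2$, base genus $g\geq1$ and $\delta$ singular fibers, then
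$$
3\sigma(X)+2\delta\geq-\frac{10}{3}(h-1)(g-1) \ .
$$
\end{thm}

The left-hand side is $\omega^2=K^2-8(h-1)(g-1)$, where $\omega$ is the relative canonical class. For $h=2$ it equals $(n+7s)/5\geq0$ by Matsumoto's signature formula~\cite{Ma}. From now on we assume $h\geq3$, and we set
$$
m=10(h-1) \ .
$$

We shall compute $\omega^2$ by counting double zeros in a family of quadratic differentials. Such counts appear in the work of Korotkin and Zograf~\cite{KZ}, and Hamenst\"adt~\cite{Ha} approached the signature of surface bundles through quadratic differentials and Milnor--Wood inequalities. The constant is the one that occurs for Teichm\"uller curves in the principal stratum, compare~\cite{EKZ}. The graphs we use to control the count are analogues of the planar pseudo-triangulations of~\cite{PV}.

Let $\cV$ be the vector bundle of holomorphic quadratic differentials over the Teichm\"uller space of $F$, and let $\cQ\subset\cV$ consist of those with only simple zeros. Each $q\in\cQ$ defines a flat metric on $F$ with $4h-4$ cone points of angle $3\pi$. Its universal covering is a CAT(0) space, and every saddle connection has a direction in $\R/\pi\Z$.

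\subsection{Straightening laminations}

By a \emph{lamination} $\lambda$ we mean a nonempty multicurve together with an ideal triangulation of its complement, spun around the multicurve. It has closed leaves and spiralling leaves, and $4h-4$ complementary triangles. Lifts of leaves are determined by their endpoints on the circle at infinity.

\begin{lem}\label{l:graph}
For $q\in\cQ$, every spiralling leaf of $\lambda$ has a unique $q$-geodesic representative. The union of these is a finite embedded graph $G$ of saddle connections containing all cone points. Each triangle of $\lambda$ becomes either a disk complementary to $G$, or a tripod at a cone point with three angles equal to $\pi$. The other components of $F\setminus G$ are cylinders around closed leaves. The number of edges plus the number of tripods is $m$.
\end{lem}
\begin{proof}
Let $\eta$ and $\xi$ be the endpoints of a lifted spiralling leaf. Then $\xi$ is the attracting fixed point of a deck transformation $\gamma$ corresponding to a closed leaf. The axes of $\gamma$ fill a flat strip, possibly of width zero. Let $A$ be its boundary line on the side of $\eta$. By maximality of the strip, $A$ has an angle greater than $\pi$ on that side at some cone point $p$.

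The rays from $p$ to $\gamma^{-j}\eta$ converge to the backward ray of $A$. So for large $j$, the rays from $\gamma^jp$ to $\eta$ and to $\xi$ form a geodesic. This geodesic has angles greater than $\pi$ on both sides: on one side at later translates of $p$, and on the other at the point where it first meets $A$. It therefore bounds no flat strip, and is the only geodesic from $\eta$ to $\xi$. Being eventually periodic at both ends, it projects to finitely many saddle connections. Geodesics with unlinked endpoints do not cross, so $G$ is a finite embedded graph. It contains the boundaries of the cylinders around the closed leaves.

By this description, any two sides of a lifted triangle meet in a ray. If the three rays have a common point, they form a tripod. Its three angles are at least $\pi$, so its center is a cone point and they all equal $\pi$. Otherwise, what remains of the sides bounds an embedded disk with three positive corner angles, and with interior angles at least $\pi$ elsewhere. By the Gauss--Bonnet formula, such a disk has no cone point in its interior.

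Since leaves do not cross, the open disks and cylinders are embedded in $F$, and are disjoint from each other and from $G$. They also fill $F\setminus G$. Indeed, truncating the spikes of $\lambda$ decomposes $F$ into hexagons and annuli. Send each vertex to a point far out on the corresponding line $A$, and straighten the edges. This map extends over the hexagons and annuli, with image in the union of $G$, the disks and the cylinders. It is homotopic to the identity, and hence surjective.

In particular, $G$ has $4h-4$ vertices. If there are $E$ edges and $T$ tripods, then
$$
(4h-4)-E+(4h-4-T)=2-2h \ ,
$$
which says that $E+T=m$.
\end{proof}

The three legs of a tripod start in the same direction modulo $\pi$, which we call the direction of the tripod. Let $\Theta_\lambda(q)$ be the unordered $m$-tuple in $\R/\pi\Z$ formed by the directions of all edges and tripods. Each of its members is the direction of a saddle connection.

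\begin{lem}\label{l:cont}
The tuple $\Theta_\lambda(q)$ depends continuously on $q\in\cQ$.
\end{lem}
\begin{proof}
Let $q_i$ converge to $q$, and let $G_i$ and $G$ be the corresponding graphs. Using a triangulation by saddle connections, we identify the flat surfaces by piecewise affine maps whose linear parts tend to the identity. For each direction $\theta$ occurring in $G$, let $G_\theta$ consist of all the cone points and the $E_\theta$ edges of direction $\theta$. Let $T_\theta$ be the number of tripods of direction $\theta$. Choose closed regular neighborhoods $U_\theta$ of the $G_\theta$, so thin that none contains a complementary disk of $G$, and that two of them meet only near the cone points.

A limit of $q_i$-geodesic leaves is a $q$-geodesic with the endpoints of a leaf of $\lambda$. A limit of spiralling leaves cannot lie in the interior of a cylinder, because the cylinder persists for $q_i$ and its interior misses $G_i$. So it lies in $G$. By compactness, for large $i$ every point on an edge of $G_i$ is close to an edge of $G$ of nearly the same direction. Thus every edge of $G_i$ has direction close to some $\theta$, and lies in the interior of the corresponding $U_\theta$.

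Next consider the triangles. One that is a disk for $q$ remains a disk for $q_i$, and is contained in no $U_\theta$. Suppose that a triangle is a tripod of direction $\theta$ with center $p$. Near $p$, each of its sides for $q_i$ either passes through $p$, or runs straight through the sector of angle $\pi$ between the two corresponding legs. So it becomes either a tripod of direction close to $\theta$, or a disk with an edge of direction close to $\theta$. Such a disk is not contained in $U_{\theta'}$ for $\theta'\neq\theta$.

Let $E'_\theta$ and $T'_\theta$ count the edges and tripods for $q_i$ with direction close to $\theta$, and let $D_\theta$ count the complementary disks of $G_i$ contained in $U_\theta$. We have just shown that
$$
T'_\theta+D_\theta\leq T_\theta \ .
$$
Cut $U_\theta$ along the graph formed by all the cone points and these $E'_\theta$ edges. A piece meeting $\partial U_\theta$ has at least two boundary components. Any other piece is a union of faces and edges of $G_i$. If it is a disk, it contains no essential cylinder, and so contains one of the $D_\theta$ disks. Comparing Euler characteristics, we find
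$$
E'_\theta\leq E_\theta+D_\theta \ .
$$
Hence $E'_\theta+T'_\theta\leq E_\theta+T_\theta$ for every $\theta$. Both sides sum to $m$, so equality holds for every $\theta$.
\end{proof}

\subsection{Counting multiple zeros}

In a family of quadratic differentials, the multiple zeros are the zeros of the fiberwise $1$-jet. This is a section of a bundle smoothly isomorphic to $\omega^{\otimes2}\oplus\omega^{\otimes3}$, where $\omega$ also denotes the fiberwise cotangent bundle. Given a loop in $\cQ$, fill it by a disk in the contractible space $\cV$, and count the zeros of the jet over this disk with signs. This defines a homomorphism
$$
\ell\colon H_1(\cQ)\longrightarrow\Z \ .
$$

\begin{lem}\label{l:wind}
For every $\lambda$, the value of $\ell$ on a loop is the algebraic number of times that members of $\Theta_\lambda$ pass through the horizontal direction.
\end{lem}
\begin{proof}
By Lemma~\ref{l:cont}, the sum of the members of $\Theta_\lambda$ is a continuous map $\cQ\rightarrow\R/\pi\Z$. The number in the statement is its degree on the loop.

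Since $h\geq3$, vanishing to second order at a point imposes two independent conditions on a quadratic differential. So $\cV\setminus\cQ$ is the image of a vector bundle over the universal curve, and is an irreducible analytic hypersurface. Consequently $H_1(\cQ)$ is generated by a meridian. It is therefore enough to find one loop on which the two homomorphisms take the same nonzero value.

On the loop $e^{it}q$, $0\leq t\leq2\pi$, every direction increases by $\pi$, so the degree is $m$. A nearby loop bounds the disk $\zeta q+\varepsilon q'$, $|\zeta|\leq1$, where $q'$ is a differential on the same Riemann surface having no zero in common with $q$. For small $\varepsilon$, the zeros of the jet over this disk correspond, with multiplicities, to the ramification points of $q'/q$. This function has degree $4h-4$, so there are $2(4h-4)+2h-2=m$ of them.
\end{proof}

\subsection{Triples of foliations}

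Call a projective measured foliation \emph{generic} if it is uniquely ergodic, has only three-pronged singularities, and has no saddle connections. For $q\in\cQ$, the linear foliation in almost every direction is generic~\cite{KMS}.

By Hubbard and Masur~\cite{HM}, nonzero quadratic differentials are parametrized homeomorphically by their Riemann surface and their horizontal measured foliation. So the set $\cQ_x$ of differentials with horizontal foliation in a given projective class $x$ is contractible. A generic foliation admits no Whitehead moves. In that case $\cQ_x\subset\cQ$, and no element of $\cQ_x$ has a horizontal saddle connection.

Two distinct generic foliations $x$ and $y$ fill $F$. By~\cite{GM}, once their measures are normalized, they are the horizontal and vertical foliations of a unique differential $q(x,y)$, which depends continuously on them. Let $[x,y]$ be the path $e^{it}q(x,y)$, $0\leq t\leq\pi$, which runs from $\cQ_x$ to $\cQ_y$. For three distinct generic foliations we set
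$$
c(x,y,z)=\ell\big([x,y]+[y,z]-[x,z]\big) \ ,
$$
where the paths are joined up inside $\cQ_x$, $\cQ_y$ and $\cQ_z$.

\begin{lem}\label{l:range}
We have $0\leq c(x,y,z)\leq m$.
\end{lem}
\begin{proof}
Let $\nu_\lambda(x,y)\in\{0,\ldots,m\}$ be the number of members of $\Theta_\lambda(q(x,y))$ in $(\pi/2,\pi)$. These are the ones that pass through the horizontal direction along $[x,y]$. No member is ever horizontal in $\cQ_x$, $\cQ_y$ or $\cQ_z$. Lemma~\ref{l:wind} gives
\begin{equation}\label{eq:c}
c(x,y,z)=\nu_\lambda(x,y)+\nu_\lambda(y,z)-\nu_\lambda(x,z)
\end{equation}
for every $\lambda$.

Nearby generic triples give nearby loops, so $c$ is locally constant. Square-tiled surfaces are dense up to scale, so we may assume that $q(x,z)$ is a rotated and rescaled square-tiled surface. It then decomposes into cylinders in a dense set of directions $\theta$.

For such a $\theta$, choose $\lambda$ whose closed leaves are the cores of the cylinders. Their complement retracts to the graph of saddle connections of direction $\theta$. This graph is locally convex, so it contains the geodesic representatives of all the spiralling leaves. Hence every member of $\Theta_\lambda(q(x,z))$ equals $\theta$. For $\theta\in(0,\pi/2)$ we have $\nu_\lambda(x,z)=0$, and~\eqref{eq:c} gives $c\geq0$. For $\theta\in(\pi/2,\pi)$ we have $\nu_\lambda(x,z)=m$, and~\eqref{eq:c} gives $c\leq m$.
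\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:K}]
View $B$ as a covering of the sphere of degree $2g+1$, totally ramified over three points. This decomposes $B$ into $4g+2$ triangles, all with the same vertices $v_0$, $v_1$, $v_2$. Direct each edge towards the vertex of higher index. The order of the vertices agrees with the orientation of $B$ on exactly $2g+1$ triangles.

Thicken one edge $v_0v_1$ to a strip of $\delta$ bigons, and arrange that each contains one critical value. In each bigon draw a loop at $v_1$ around the critical value. It divides the bigon into a monogon and an additional triangle.

We construct a family of complex structures and quadratic differentials on the fibers. Over the regular values this amounts to a section of the flat bundle with fiber $\cV$ defined by the monodromy. Choose generic foliations on the fibers over $v_0$, $v_1$ and $v_2$, in three different orbits of the mapping class group. Over an edge with distinct endpoints, parallel transport gives two distinct foliations $x$ and $y$ on one fiber, and we use the path $[x,y]$. The ends of these paths can be joined at the vertices, because the sets $\cQ_x$ are connected.

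Consider a monogon, with vanishing cycle $a$ and with the foliation $y$ at its vertex. As $a$ and $y$ fill, there is by~\cite{GM} a differential $q$ with vertical foliation $y$ whose horizontal foliation is a single cylinder with core $a$. Its zeros are simple. Insert the local model $uv=\tau$ in the cylinder, with the differential a constant multiple of $(du/u)^2$. This gives a family over a small disk around the critical value. As a section of $\omega^{\otimes2}$, it is nonzero at the node and has no multiple zeros in the fibers. Going around the boundary of the disk shears the cylinder by one full twist.

Over the loop bounding the monogon we use the following path. Rotate $q$ from the position where $y$ is horizontal to the one where $a$ is horizontal, perform the shear, and rotate back. The family then extends over the monogon without multiple zeros.

This path lies in the $SL(2,\R)$-orbit of $q$. Since $t_a$ is an affine shear of $q$, the image $y'\neq y$ of $y$ under the monodromy is another linear foliation of $q$. Along the path, the linear foliation which is horizontal moves from $y$ to $a$ and back to $y'$, without passing through $a$. The subgroup of $PSL(2,\R)$ fixing the horizontal direction is contractible. So the path is homotopic in $\cQ$, with ends in $\cQ_y$ and $\cQ_{y'}$, either to $[y,y']$ or to the reverse of $[y',y]$. We direct the loop accordingly. Which case occurs depends only on the sign of the shear, and this is the same at all critical points. Thus the directed edges give all $\delta$ additional triangles the same orientation $\epsilon=\pm1$, and $\epsilon$ does not depend on the fibration.

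Extend the family arbitrarily over the triangles. The total number of zeros of the jet is $c_2(\omega^{\otimes2}\oplus\omega^{\otimes3})=6\omega^2$. Each triangle contributes a value of $c$, with the sign of its orientation. By Lemma~\ref{l:range},
\begin{equation}\label{eq:sum}
6\omega^2=C_0+\epsilon C_1 \ , \qquad |C_0|\leq(2g+1)m \ , \quad C_1\geq0 \ .
\end{equation}

If $\epsilon$ were $-1$, then $\omega^2$ would be bounded above for fibrations of genus $h$ over the torus. But the standard hyperelliptic fibration over the sphere has $\delta=8h+4$ and $\sigma=-4h-4$, see~\cite{GS}. The fiber sum of $F\times T^2$ with $j$ copies of it has $\omega^2=j(4h-4)$. So $\epsilon=1$.

Finally, we apply~\eqref{eq:sum} to the pullback of $X$ to a $d$-fold covering of $B$, and obtain
$$
6d\,\omega^2\geq-(2d(g-1)+3)\,m \ .
$$
Letting $d$ tend to infinity gives $\omega^2\geq-\frac{m}{3}(g-1)$, as claimed.
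\end{proof}

\section{Stable commutator lengths and quasi-morphisms}

We write $\scl(\varphi)$ for the limit of $1/p$ times the commutator length of $\varphi^p$, taken over those powers which lie in the commutator subgroup. Let $\Gamma_h$ be the mapping class group of $F$. Theorem~\ref{t:main} also applies to products of twists along different curves.

\begin{cor}\label{c:scl}
Let $\varphi=t_{a_1}^{k_1}\cdots t_{a_r}^{k_r}\in\Gamma_h$, where the $a_i$ are nontrivial separating curves and the $k_i$ are positive with sum $k$. If all the $k_i$ are even, then
$$
\scl(\varphi)\geq\frac{15k-72r}{194(h-1)} \ .
$$
If the $a_i$ are pairwise disjoint, then, whatever the parities,
$$
\scl(\varphi)\geq\frac{15k}{194(h-1)}>\frac{k}{13(h-1)} \ .
$$
\end{cor}
\begin{proof}
An expression of $\varphi^p$ as a product of $N\geq1$ commutators defines a Lefschetz fibration with base genus $N$ and $pk$ singular fibers. In the first case they form $pr$ clusters of even size. In the second case they form $r$ clusters, which have even size if $p$ is even. Apply~\eqref{eq:main}, divide by $p$, and pass to the limit.
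\end{proof}

Homomorphisms do not increase stable commutator length. The same bounds therefore hold on surfaces with marked points and boundary components, for separating curves which remain nontrivial in the closed surface.

Bavard's duality theorem~\cite{Ba} identifies $\scl(\varphi)$ with the supremum of $\phi(\varphi)/(2D(\phi))$ over the homogeneous quasi-morphisms $\phi$ of nonzero defect $D(\phi)$. Together with Corollary~\ref{c:scl}, it gives a quantitative form of the non-injectivity of $H^2_b(\Gamma_h)\rightarrow H^2(\Gamma_h)$ proved in~\cite{EK}.

\begin{cor}
For every nontrivial separating curve $a$ there is a homogeneous quasi-morphism $\phi$ on $\Gamma_h$ with $\phi(t_a)=1$ and $D(\phi)<\frac{13}{2}(h-1)$.
\end{cor}

\end{document}
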